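\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Busy Time Minimization without Migration:\\
A Tight $3/2$-Approximation for Rigid Jobs with One Resource Requirement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the classical Busy Time problem, also known as offline MinUsageTime Dynamic Bin Packing. Every job has a fixed time interval and a resource requirement, its height, and must run on a single machine. Identical machines are available in any number, and the goal is to minimize the total time they are busy. The best approximation ratios known were $4$ for arbitrary heights and, since 2003, $2$ for uniform heights.

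We give a polynomial-time $3/2$-approximation algorithm for arbitrary heights. No smaller ratio is possible unless $\mathrm{P}=\mathrm{NP}$, so this settles the approximability of the problem. For uniform heights we also show that a ratio below $16/15$ is NP-hard, and that the ratio $1+\eps$ can be achieved with machines of capacity $1+\eps$. The algorithm combines a dynamic program for the periods with few busy machines and a rounding of the configuration linear program for the periods with many.
\end{abstract}

\section{Introduction}
\label{s_intro}

This paper is about Busy Time Scheduling of \emph{rigid} jobs. Each job runs from its arrival time to its deadline, and during this time it needs a fixed share of a machine, called its \emph{height}. We may use any number of machines of capacity $1$. Each job is assigned to one machine and stays there, and the jobs running together on a machine must have total height at most $1$. A machine is busy while it runs at least one job, and the objective is the sum of the busy times of the machines. We refer to this problem as Rigid Busy Time. In the case of \emph{uniform heights}, every job has height $1/g$, where the integer $g$ is part of the input.

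When all the intervals coincide the problem is Bin Packing, so a ratio below $3/2$ is NP-hard. The best ratio known for arbitrary heights is $4$, due to Ren and Tang \cite{RT16}. The uniform case was introduced and proved NP-hard by Winkler and Zhang \cite{WZ03}. It has $2$-approximations by Alicherry and Bhatia \cite{AB03} and by Kumar and Rudra \cite{KR05}; see \cite{CKM17}. Chen \cite{Chen26} recently obtained a $3/2$-approximation for $g=2$ and an approximation scheme for fixed $g$. To our knowledge, $2$ has remained the best ratio when $g$ is part of the input.

Our starting point is the work of C\u alinescu and Liu \cite{CL26}, who allow preemption and migration. Migration lets them first decide when each job runs and then pack each timeslot separately. For rigid jobs only the second step remains, and First Fit Decreasing gives the optimal ratio $3/2$ \cite{SL94}. Without migration the packings of different timeslots are tied to each other. We show that the optimal ratio is nevertheless the same: \textbf{Rigid Busy Time has a polynomial-time $3/2$-approximation algorithm} (Theorem~\ref{t_main}). There is no $\eps$ and no additive term in this guarantee. The degree of the polynomial is very large, and we make no attempt to reduce it.

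The algorithm has two components. The first handles instances that can be scheduled with a constant number of machines at a time. We group the very small jobs into bundles, so that only $O(\log n)$ jobs and bundles are present at any moment. A dynamic program then chooses the busy intervals of the machines and an assignment that overloads them slightly. All the excess fits on one extra machine. In general an extra machine can double the cost, but the dynamic program makes sure that jobs with only one possible machine never have to be removed. The extra machine is then busy only while two others are, which gives the ratio $3/2$.

The second component has cost at most $1.495\,\opt$ plus a constant times the \emph{span}, the length of the union of all the intervals. It is useful when many machines are busy. We first analyze a variant of First Fit that packs jobs of equal or small heights almost without waste. Applied to height classes, it gives the ratio $1.691\ldots$ of the Harmonic algorithm \cite{LL85}. The Round-and-Approx method \cite{BCS09} lowers this only to $1+\ln 1.691\ldots>1.52$. We get below $3/2$ by also rounding, almost without loss, the way the linear program pairs jobs of height slightly above $1/2$ with jobs of height slightly above $1/3$. The gap between $1.495$ and $3/2$ pays for dividing the instance between the two components.

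For uniform heights we prove two more results. A ratio below $16/15$ is NP-hard (Theorem~\ref{t_apx}), so the scheme for fixed $g$ does not extend to general $g$. On the other hand, the ratio $1+\eps$ is achievable if the machines have capacity $1+\eps$ (Theorem~\ref{t_aug}). The exact threshold for uniform heights, between $16/15$ and $3/2$, remains open.

\subsection{Related Work}

Flammini \emph{et al.} \cite{FMM10} show that First Fit in order of non-increasing length is a $4$-approximation for uniform heights. Buchbinder \emph{et al.} \cite{BFM20} obtain an asymptotic ratio close to $3.38$ for arbitrary heights. They also come close to $1.691$ for arbitrary heights, and to $1$ for uniform heights, when the average number of busy machines is much larger than the logarithm of the ratio of the longest to the shortest job. Our Lemma~\ref{l_ff} combines their idea of packing nearly identical intervals together with a sharper form of the analysis of \cite{FMM10}, and has no dependence on the job lengths. Related packing bounds were proved for Dynamic Storage Allocation by Buchsbaum \emph{et al.} \cite{BKK04}, from whom we take the alternating grouping used in Claim~\ref{c_bundles}. The online problem is studied in \cite{RT16,AV19}.

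A job is \emph{flexible} if its window may be longer than its processing time. For flexible jobs without preemption, Khandekar \emph{et al.} \cite{KSST15} give a $5$-approximation, and Chang \emph{et al.} \cite{CKM17} give a $3$-approximation for uniform heights. With preemption and migration, \cite{CL26} gives the ratio $2.424$. We do not address flexible jobs here. The case analysis in our Lemma~\ref{l_weight} is of the same kind as the one in \cite{CL26} that bounds the weight of one machine in one timeslot.

\subsection{Paper Organization}

Section~\ref{s_prel} has the definitions and the lower bounds. Section~\ref{s_ff} analyzes First Fit and introduces the weights. Sections~\ref{s_few} and~\ref{s_many} present the two components, and Section~\ref{s_alg} combines them. The results for uniform heights are in Appendices~\ref{s_aug} and~\ref{s_apx}.

\section{Preliminaries and Lower Bounds}
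\label{s_prel}

The input is a set $J$ of $n$ jobs. Job $j$ has a \emph{window} $W_j=[a(j),d(j))$ with integer endpoints, length $p(j)=d(j)-a(j)\ge1$, and rational height $\sigma(j)\in(0,1]$. It is \emph{active} at the times $t\in W_j$. As in \cite{CL26}, a job is \emph{huge} if its height exceeds $1/2$. The endpoints of the windows cut the timeline into fewer than $2n$ bounded \emph{segments}, and the set of active jobs is constant on each segment.

For $S\subseteq J$, the \emph{load} $\ell_S(t)$ is the total height of the jobs of $S$ active at $t$. The set $S$ is \emph{feasible} if $\ell_S(t)\le1$ for all $t$. Its \emph{volume} is $v(S)=\sum_{j\in S}\sigma(j)p(j)$, and $\spn(S)=|\bigcup_{j\in S}W_j|$, where $|\cdot|$ denotes length.

It is convenient to define a \emph{machine} $M$ as an interval $I_M=[s,e)$ together with a feasible set of jobs whose windows lie in $I_M$. Its cost is $|I_M|$. A \emph{schedule} is a family of machines in which every job appears exactly once. Its \emph{profile} $m(t)$ is the number of machines whose interval contains $t$, so its cost is $\int m(t)\,dt$.

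Any feasible set $S$ can be scheduled at cost $\spn(S)$, using one machine for each connected component of the union of its windows. We call this \emph{trimming}. Trimming all the machines of a schedule does not increase the profile at any time. A trimmed schedule has at most $n$ machines, their endpoints are endpoints of windows, and its cost is its busy time. Thus the definition agrees with Section~\ref{s_intro}. We write $\opt(S)$ for the minimum cost of a schedule of $S$, and $\opt=\opt(J)$. The profile of every schedule of $J$ satisfies
\begin{equation}
\label{e_lb}
m(t)\ge\ell_J(t),\qquad\text{and therefore}\qquad \opt\ge v(J).
\end{equation}

We use the fact that intervals with at most $r$ through any point can be partitioned greedily into $r$ families of pairwise disjoint intervals. We also use the following observation several times.

\begin{claim}
\label{c_cross}
Consider finitely many intervals with nonnegative weights, and let $f(t)$ be the total weight of those containing $t$. If every interval contains a time with $f\le\lambda$, then $f\le2\lambda$ everywhere.
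\end{claim}
\begin{proof}
Mark one such time in each interval. An interval containing $t$ contains the last marked time at or before $t$, or the first marked time at or after $t$.
\end{proof}

The next bound is well known.

\begin{theorem}
\label{t_hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for Rigid Busy Time has ratio smaller than $3/2$.
\end{theorem}
\begin{proof}
Let all the windows be $[0,1)$ and let the heights sum to $2$. Deciding whether $\opt=2$ or $\opt\ge3$ is the Partition problem.
\end{proof}

\section{Some First Fit properties}
\label{s_ff}

In this section $k\ge5$ is a fixed integer and $\eps=1/k$.

\begin{lemma}
\label{l_ff}
There is a constant $c_\eps$, depending only on $\eps$, with the following property. Let $S$ be a set of jobs whose heights are all at most $\eps$, or are all equal to $1/g$ for some integer $g\ge1$. Then one can find in polynomial time a schedule of $S$ of cost at most
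\[
(1+4\eps)\,v(S)+c_\eps\spn(S).
\]
\end{lemma}

\begin{proof}
Job $j$ has \emph{level} $i$ if $2^i\le p(j)<2^{i+1}$. Round $a(j)$ down and $d(j)$ up to multiples of $\eps2^i$. The rounded window has length at most $(1+2\eps)p(j)$. The \emph{type} of $j$ consists of its level and its rounded window.

While the unscheduled jobs of some type have total height at least $1$, choose some of them of total height in $[1-\eps,1]$, and put them on a machine whose interval is their rounded window. Such a choice exists under either hypothesis. The machine costs at most $\frac{1+2\eps}{1-\eps}$ times the volume of its jobs. In the set $S'$ of the jobs that remain, each type has total height less than $1$.

Now run First Fit on $S'$. That is, take the jobs in order of non-increasing length, and add each one to the first of the sets $S_1,S_2,\ldots$ that stays feasible. At the end trim these sets.

For the analysis, extend the window of each $j\in S'$ by $\eps p(j)$ on both sides, and let $\hat\ell(t)$ be the load of $S'$ with these extended windows. Then $\int\hat\ell=(1+2\eps)v(S')$. Suppose that $j\in S_r$ is active at $t$. When $j$ was considered, each of $S_1,\ldots,S_{r-1}$ had load at least $1-\eps$ somewhere in $W_j$. (For heights $1/g$ this load was exactly $1$.) Hence the jobs $j'\in S'$ that meet $W_j$ and have $p(j')\ge p(j)$ have total height at least $(1-\eps)(r-1)$.

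If such a job has $p(j')\ge p(j)/\eps$, then its extended window contains $t$. The other such jobs have at most $2+\log_2k$ different levels. For a job of level $i$ among them, both endpoints are within distance $2^{i+2}$ of $t$, so each rounded endpoint has at most $8k+1$ possible values. These jobs therefore belong to at most $D=(8k+1)^2(2+\log_2k)$ types, and have total height at most $D$. We conclude that
\[
(1-\eps)(r-1)\le\hat\ell(t)+D.
\]
So at most $1+(\hat\ell(t)+D)/(1-\eps)$ of the sets have a job active at $t$. Integrating over the union of the windows bounds the cost of First Fit by $\frac{1+2\eps}{1-\eps}v(S')+(1+2D)\spn(S)$. Finally, $\frac{1+2\eps}{1-\eps}\le1+4\eps$.
\end{proof}

To handle arbitrary heights we use the classes of the Harmonic algorithm \cite{LL85}. Define
\[
w(x)=\begin{cases}
1/i, & 1/(i+1)<x\le1/i\ \text{ for an integer } 1\le i<k,\\
x, & 0<x\le\eps.
\end{cases}
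\]
For every integer $r\ge1$,
\begin{equation}
\label{e_density}
x\le1/r\quad\Longrightarrow\quad w(x)\le(1+1/r)\,x.
\end{equation}
Raising each height $x$ to $w(x)$ and applying Lemma~\ref{l_ff} to each of the $k$ classes gives the following.

\begin{lemma}
\label{l_harm}
Every set $S$ of jobs can be scheduled in polynomial time at cost at most
\[
(1+4\eps)\sum_{j\in S}w(\sigma(j))\,p(j)+k\,c_\eps\spn(S).
\]
\end{lemma}

Call a job an \emph{$A$-job} if its height is in $(1/2,3/5]$, and a \emph{$B$-job} if its height is in $(1/3,2/5]$. Any $A$-job fits on a machine together with any $B$-job. Jobs of total height at most $1$ can have total weight about $1.691$, but only if both kinds are present. The next lemma is the form of this fact that we need.

\begin{lemma}
\label{l_weight}
Let $X$ be a set of jobs of total height at most $1$. Let $\alpha$ and $\beta$ be the numbers of $A$-jobs and $B$-jobs in $X$, and let $w(X)=\sum_{j\in X}w(\sigma(j))$. Then
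\[
w(X)+\frac{\beta(1-2\alpha)}{16}\le1.636.
\]
\end{lemma}

\begin{proof}
Let $F$ denote the left-hand side. By \eqref{e_density}, jobs of total height less than $1/r$ have total weight at most $(r+1)/r^2$.

If $X$ has no huge job, then $w(X)\le3/2$ by \eqref{e_density}, and $\beta\le2$. So $F\le1.625$.

Suppose next that $X$ has a huge job and a job $j$ with height in $(1/3,1/2]$. Both are unique. There are three subcases.
\begin{itemize}
\item $\sigma(j)>2/5$. Then $\beta=0$ and the other jobs have total height less than $1/10$. So $F\le\frac32+\frac{11}{100}=1.61$.
\item $\beta=1$ and $\alpha=0$. The huge job has height above $3/5$, and the other jobs have total height less than $1/15$. So $F\le\frac32+\frac{16}{225}+\frac1{16}<1.634$.
\item $\beta=\alpha=1$. The other jobs have total height less than $1/6$. So $F\le\frac32+\frac7{36}-\frac1{16}<1.632$.
\end{itemize}

In the last case $X$ has a huge job, and the other heights are at most $1/3$ and sum to less than $1/2$. Here $\beta=0$. If none of these heights exceeds $1/4$, then $F\le1+\frac54\cdot\frac12=1.625$. Otherwise exactly one does, and the rest sum to less than $1/4$. If none of the rest exceeds $1/5$, then $F\le1+\frac13+\frac65\cdot\frac14<1.634$. If one does, the remaining heights sum to less than $1/20$, and $F\le1+\frac13+\frac14+\frac{21}{400}<1.636$.
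\end{proof}

\section{An Algorithm for the Few-Machines Case}
\label{s_few}

Let $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi(m)=m+1$ for integers $m\ge2$. This function is increasing and satisfies $\varphi(m)\le\frac32m$.

\begin{theorem}
\label{t_few}
Fix an integer $K\ge1$. Suppose that $J$ has a schedule, not given to the algorithm, whose profile satisfies $m(t)\le K$ for all $t$. Then one can find in polynomial time a schedule of cost at most $\int\varphi(m(t))\,dt$.
\end{theorem}

We call the unknown schedule the \emph{reference} schedule and assume that it is trimmed. By \eqref{e_lb}, $\ell_J(t)\le K$ for all $t$. Fix a constant $\gamma\le1/(10K^2)$ such that $1/\gamma$ is an integer, and set
\[
q=\frac{4K}{\gamma},\qquad h=1+\lfloor\log_2n\rfloor,\qquad \eta=\frac{\gamma^2}{20Kh}.
\]
A job is \emph{tiny} if its height is at most $\eta$, and \emph{large} otherwise. At most $K/\eta=O(h)$ large jobs are active at any time. Here and below, the hidden constants depend on $K$ and $\gamma$.

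A \emph{bundle} is a nonempty set of tiny jobs whose windows have a common point. Its \emph{core} is the intersection of these windows, and its height is the total height of its jobs. A bundle is \emph{split} at $t$ if some of its jobs, but not all, are active at $t$.

\begin{claim}
\label{c_bundles}
The tiny jobs can be partitioned in polynomial time into bundles of height at most $2\eta$ such that, at every time $t$,
\begin{enumerate}
\item[(a)] the bundles split at $t$ have total height at most $\gamma$, and
\item[(b)] only $O(h)$ bundles have a job active at $t$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\tau$ be a median of the arrival times of the tiny jobs. Those active at $\tau$ form a \emph{clique} with center $\tau$. Recurse separately on the jobs with $d(j)\le\tau$ and on the jobs with $a(j)>\tau$. Each of these two sets has at most half of the jobs, and no time is covered by both. So at any time at most $h$ cliques have an active job.

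Fix a clique $Q$ with center $\tau$. Until no job is left, alternately remove from it
\begin{itemize}
\item an \emph{arrival group}: take the remaining jobs by non-decreasing arrival time, until their total height reaches $q\eta$ or no job is left;
\item a \emph{deadline group}: do the same, taking the jobs by non-increasing deadline.
\end{itemize}
A group is \emph{full} if its height is at least $q\eta$. Only the last group can fail to be full, and every group has height less than $(q+1)\eta$. Now sort each arrival group by deadline, and each deadline group by arrival time. Cut each sorted group into consecutive bundles, closing a bundle as soon as its height reaches $\eta$. Each group gives at most $q+1$ bundles, of height at most $2\eta$ each.

Consider a time $t\ge\tau$. A job of $Q$ is active at $t$ exactly when its deadline exceeds $t$. Let $f\ge0$ be the largest number such that the first $f$ deadline groups are full and have only active jobs. Then $f\le\ell_Q(t)/(q\eta)$. If any job is removed after deadline group $f+1$, then that group is full, so it has an inactive job, and all the jobs removed later are inactive too. Hence the active jobs lie in the first $f+1$ groups of each kind, and so in at most $2(f+1)(q+1)$ bundles.

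The first $f$ deadline groups have no split bundle, and the next one has at most $q+1$. An arrival group has at most one split bundle, because it is sorted by deadline. Thus at most $f+q+2$ bundles of $Q$ are split at $t$. For $t<\tau$ the same bounds hold, by exchanging the roles of the two kinds of groups.

Sum over the at most $h$ cliques that have an active job. Their values of $f$ add up to at most $K/(q\eta)=O(h)$, which proves (b). Since $q+2\le5K/\gamma$, the split bundles have total height at most
\[
2\eta\left(\frac{K}{q\eta}+h(q+2)\right)\le\frac\gamma2+\frac\gamma2. \qedhere
\]
\end{proof}

Fix these bundles. A \emph{plan} consists of a family of initially empty machines and an assignment. The endpoints of the machines are endpoints of windows, and their profile is at most $K$. Each large job is assigned to a machine whose interval contains its window, and each bundle to a machine whose interval contains its core. We require three conditions.
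\begin{enumerate}
\item[(P1)] The window of every tiny job lies in the interval of at least one machine. If there is exactly one such machine, we say that the job is \emph{pinned} to it.
\item[(P2)] For every machine $M$, the large jobs assigned to $M$ and the tiny jobs pinned to $M$ together form a feasible set.
\item[(P3)] For every machine $M$ and time $t$, the large jobs assigned to $M$ that are active at $t$, and the bundles assigned to $M$ whose core contains $t$, have total height at most $1+\gamma$.
\end{enumerate}
The \emph{value} of a plan with profile $m'$ is $\int\varphi(m'(t))\,dt$.

\begin{claim}
\label{c_exists}
There is a plan with the same profile as the reference schedule.
\end{claim}

\begin{proof}
Use the intervals of the reference machines and the reference assignment of the large jobs. Condition (P1) is clear. A job pinned to $M$ must be on $M$ in the reference schedule, so (P2) holds.

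Independently for each bundle, choose one of its jobs with probability proportional to height, and assign the bundle to the reference machine of that job. The interval of this machine contains the core. Fix $M$ and $t$, and consider the bundles whose core contains $t$. All their jobs are active at $t$. The expected height they contribute to $M$ equals the total height of those of their jobs that are on $M$ in the reference schedule. So the sum in (P3) has expectation at most $1$.

The squares of the heights of these bundles add up to at most $2\eta K$. By Hoeffding's inequality, (P3) fails for $M$ and $t$ with probability at most $\exp(-\gamma^2/(\eta K))=e^{-20h}$. There are fewer than $2n^2<2\cdot4^h$ pairs of a machine and a segment. Hence (P3) holds for all of them with positive probability.
\end{proof}

\begin{claim}
\label{c_dp}
A plan of minimum value can be found in polynomial time.
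\end{claim}

\begin{proof}
The machines of a plan can be given labels from $\{1,\ldots,K\}$ so that machines with the same label have disjoint intervals. A \emph{state} of a segment specifies, for each label, either no machine or the whole interval of a machine that contains the segment. It also assigns each large job whose window contains the segment, and each bundle whose core contains the segment, to one of these machines whose interval contains that window or core. By Claim~\ref{c_bundles}(b), a segment has $n^{O(K)}K^{O(h)}=n^{O(1)}$ states.

Let $j$ be a tiny job active on the segment. Every machine whose interval contains $W_j$ appears in the state. So the state determines whether (P1) holds for $j$, and to which machine $j$ is pinned, if any. We can therefore check (P1)--(P3) on the segment from the state alone, and we discard the states that fail.

States of two consecutive segments are \emph{compatible} if the following holds. A machine of either state whose interval contains both segments appears in the other state with the same label and interval. A large job or bundle present in both states has the same label in both. Sequences of compatible states, one per segment, are exactly the labeled plans. A state with $r$ machines contributes $\varphi(r)$ times the length of its segment to the value. A shortest path computation finds the best sequence.
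\end{proof}

Take a plan of minimum value. Put each large job on its assigned machine. Put each tiny job on the machine of its bundle if that machine's interval contains its window. Otherwise put it on any machine whose interval does, which exists by (P1). Note that every pinned job ends up on the machine it is pinned to.

\begin{claim}
\label{c_overload}
After this step, every machine has load at most $1+(2K+2)\gamma$ at all times.
\end{claim}

\begin{proof}
Fix $M$ and $t$, and divide the jobs on $M$ that are active at $t$ into three sets. The first has the large jobs, and the jobs whose bundle is assigned to $M$ and has $t$ in its core. Its height is at most $1+\gamma$ by (P3). The second has the jobs whose bundle is split at $t$. Its height is at most $\gamma$ by Claim~\ref{c_bundles}(a).

For any other job $j$, the bundle has $t$ in its core and is assigned to a different machine, with interval $[s,e)$. Then $t\in[s,e)$ and $W_j\not\subseteq[s,e)$, so $j$ is active at $s-1$ or at $e$. The core contains neither of these times, and therefore the bundle is split at one of them. At most $K$ machines contain $t$, so there are at most $2K$ such times. By Claim~\ref{c_bundles}(a), the third set has height at most $2K\gamma$.
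\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_few}]
By (P2), a machine $M$ becomes feasible if we remove all its tiny jobs that are not pinned. Let $E_M$ be an inclusion-minimal set of such jobs whose removal makes $M$ feasible; it can be found greedily. For each $j\in E_M$, putting $j$ back overloads $M$ at some $t\in W_j$. At this time, by Claim~\ref{c_overload},
\[
\ell_{E_M}(t)<(2K+2)\gamma+\sigma(j)\le5K\gamma.
\]
Claim~\ref{c_cross} gives $\ell_{E_M}\le10K\gamma$ everywhere, and $\ell_{E_M}$ is zero outside $I_M$. So the set $E=\bigcup_ME_M$ has load at most $10K^2\gamma\le1$. We remove $E$ from the machines and schedule it at cost $\spn(E)$.

Let $m'$ be the profile of the plan. No job of $E$ is pinned, so the window of each lies in the intervals of two machines. Hence $\spn(E)\le|\{t:m'(t)\ge2\}|$, and the total cost is at most $\int\varphi(m'(t))\,dt$. By Claim~\ref{c_exists} and the choice of the plan, this is at most $\int\varphi(m(t))\,dt$.
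\end{proof}

\section{An Algorithm for the Many-Machines Case}
\label{s_many}

\begin{theorem}
\label{t_many}
There are a constant $c_0$ and a polynomial-time algorithm that schedules any set $J$ of jobs at cost at most $1.495\,\opt(J)+c_0\spn(J)$.
\end{theorem}

In this section we use Section~\ref{s_ff} with $k=10^4$ and $\eps=10^{-4}$. We also set
\[
u=0.607>e^{-1/2},\qquad N=5/\eps^3,\qquad N'=(u+\eps)N.
\]
Both $N$ and $N'$ are integers, and $N'<N$.

\subsection{The configuration linear program}

A \emph{configuration} $C$ is a machine whose endpoints are endpoints of windows. The linear program
\[
\min\ \sum_C|I_C|\,x_C\qquad\text{subject to}\qquad \sum_{C\ni j}x_C\ge1\quad(j\in J),\qquad x\ge0
\]
has value at most $\opt$. Its dual has variables $y_j\ge0$ and constraints $\sum_{j\in C}y_j\le|I_C|$.

We use the approximation scheme of Grandoni, M\"omke, and Wiese \cite{GMW22} for Unsplittable Flow on a Path, in the special case of equal capacities. It states that for every fixed $\delta>0$, given jobs with nonnegative profits, one can find in polynomial time a feasible subset whose profit is at least $1/(1+\delta)$ times the maximum.

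Given $y\ge0$, run this scheme with profits $y_j$ on the jobs inside each of the $O(n^2)$ possible intervals. This either finds a violated dual constraint or proves that $y/(1+\delta)$ is dual feasible. We take $\delta=\eps/2$. By the standard use of the ellipsoid method with an approximate separation oracle \cite{KK82,Jan03}, we obtain in polynomial time a feasible $x$ with polynomial support and cost
\[
z=\sum_C|I_C|\,x_C\le(1+\eps)\,\opt.
\]
We may assume that $\sum_{C\ni j}x_C=1$ for every $j$. To achieve this, delete $j$ from some configurations, splitting at most one configuration into two for each job. Discard the empty configurations, so that $x_C\le1$ for all $C$.

\subsection{Machines shared by $A$-jobs and $B$-jobs}

Let $C$ be a configuration in the support of $x$. Its set $A_C$ of $A$-jobs has pairwise disjoint windows. At most two of its $B$-jobs are active at a time, so they can be partitioned into sets $B^1_C$ and $B^2_C$, each with pairwise disjoint windows. Trim each of the two feasible sets $A_C\cup B^1_C$ and $A_C\cup B^2_C$. We call the resulting machines \emph{strips}, and give each of them \emph{mass} $x_C/8$. A strip has at most one active $A$-job and at most one active $B$-job at any time.

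Let $\pi_j$ be the total mass of the strips containing $j$. It equals $1/4$ for an $A$-job, $1/8$ for a $B$-job, and $0$ for any other job. Let $\Lambda$ be the sum, over all strips, of mass times length, and let
\[
\Omega=\sum_{j\in J}(1-\pi_j)\,w(\sigma(j))\,p(j).
\]

\begin{claim}
\label{c_budget}
$\Lambda+\Omega\le1.636\,z$.
\end{claim}

\begin{proof}
For a configuration $C$ and $t\in I_C$, let $X$ be the set of jobs of $C$ active at $t$, and let $\alpha$ and $\beta$ be as in Lemma~\ref{l_weight}. The number of strips of $C$ that contain $t$ is $2$ if $\alpha=1$, and $\beta$ if $\alpha=0$. Using also $\sum_{C\ni j}x_C=1$, we get
\[
\Lambda=\sum_Cx_C\int_{I_C}\frac{2\alpha+(1-\alpha)\beta}{8}\,dt,
\qquad
\Omega=\sum_Cx_C\int_{I_C}\left(w(X)-\frac\alpha4-\frac\beta{16}\right)dt.
\]
The two integrands add up to $w(X)+\beta(1-2\alpha)/16$, and Lemma~\ref{l_weight} applies.
\end{proof}

Now treat each strip as a job whose window is the interval of the strip and whose height is its mass divided by $N$. These heights are at most $\eps$. Schedule them by Lemma~\ref{l_ff}, and call the resulting machines \emph{racks}. Then
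\begin{equation}
\label{e_racks}
N'\sum_R|I_R|\le(u+\eps)(1+4\eps)\Lambda+Nc_\eps\spn(J),
\end{equation}
where the sum is over the racks. Let $\pi_{jR}$ be the total mass of the strips of rack $R$ that contain $j$. We have $\sum_R\pi_{jR}=\pi_j$, and $\pi_{jR}>0$ implies $W_j\subseteq I_R$. The strips of $R$ that contain a time $t$ have total mass at most $N$. Hence, if $Y$ is the set of $A$-jobs active at $t$, or the set of $B$-jobs active at $t$, then
\begin{equation}
\label{e_mass}
\sum_{j\in Y}\pi_{jR}\le N.
\end{equation}

\subsection{Rounding}

We describe the rounding with random choices and remove the randomness at the end. All the choices are independent. Each configuration $C$ is \emph{chosen} with probability $x_C/2$. Each job $j$ \emph{picks} rack $R$ with probability $\pi_{jR}$, and no rack with probability $1-\pi_j$. A job \emph{survives} if no chosen configuration contains it. This has probability $\prod_{C\ni j}(1-x_C/2)\le e^{-1/2}<u$.

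For an $A$-job $j$ and a rack $R$, let $Z_{jR}$ be the number of other $A$-jobs that are active at $a(j)$, survive, and pick $R$. For a $B$-job, define $Z_{jR}$ in the same way using $B$-jobs. The schedule has four parts.
\begin{enumerate}
\item Use each chosen configuration as a machine. A job in several of them is kept in one.
\item Schedule the set $S$ of the surviving jobs that pick no rack by Lemma~\ref{l_harm}.
\item Give a machine of its own to each surviving job $j$ that picks a rack $R$ with $Z_{jR}\ge N'$.
\item For each rack $R$, open $N'$ machines with interval $I_R$ for the other surviving jobs that pick $R$.
\end{enumerate}
To see that Step~4 is possible, consider the $A$-jobs it receives for $R$ that are active at a common time. If $j$ is the last of them to arrive, then all the others are counted by $Z_{jR}\le N'-1$. So at most $N'$ of these $A$-jobs are active at a time, and they can be partitioned into $N'$ families of disjoint windows. The same holds for the $B$-jobs. Each machine takes one family of each kind, which is feasible since $3/5+2/5=1$.

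\begin{claim}
\label{c_var}
$\E Z_{jR}\le uN$ and $\operatorname{Var}Z_{jR}\le\frac32N$.
\end{claim}

\begin{proof}
Let $Y$ be the set of jobs other than $j$, of the same kind as $j$, that are active at $a(j)$. The first bound follows from \eqref{e_mass}. Let $\xi_i$ be the indicator that $i$ survives. The picks are independent of each other and of all the $\xi_i$, so
\[
\operatorname{Var}Z_{jR}\le\sum_{i\in Y}\pi_{iR}
+\sum_{i\in Y}\ \sum_{i'\in Y\setminus\{i\}}\pi_{iR}\,\pi_{i'R}\operatorname{Cov}(\xi_i,\xi_{i'}).
\]
Fix $i\ne i'$. Let $P$ be the probability that no configuration containing both jobs is chosen. Let $P_1$ and $P_2$ be the corresponding probabilities for the configurations containing only $i$ and only $i'$. Then
\[
\operatorname{Cov}(\xi_i,\xi_{i'})=PP_1P_2(1-P)\le1-P\le\frac12\sum_{C\ni i,i'}x_C.
\]
The jobs of $Y$ are active together and have heights above $1/3$. So a configuration containing $i$ contains at most one other job of $Y$. For fixed $i$, the right-hand sides therefore add up to at most $1/2$. The variance is at most $\frac32\sum_{i\in Y}\pi_{iR}\le\frac32N$.
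\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_many}]
If $Z_{jR}\ge N'$, then $Z_{jR}-\E Z_{jR}\ge\eps N$. Thus for every outcome the cost of the schedule is at most
\begin{align*}
\Phi={}&\sum_{C\text{ chosen}}|I_C|
+(1+4\eps)\sum_{j\in S}w(\sigma(j))\,p(j)+k\,c_\eps\spn(J)\\
&+\sum_{(j,R):\ j\text{ picks }R}p(j)\,\frac{(Z_{jR}-\E Z_{jR})^2}{(\eps N)^2}
+N'\sum_R|I_R|.
\end{align*}
The first sum has expectation $z/2$, and the sum over $S$ has expectation at most $u\Omega$. The variable $Z_{jR}$ does not depend on the pick of $j$. By Claim~\ref{c_var}, each fraction has expectation at most $3/(2\eps^2N)<\eps/3$. Only jobs of height above $1/3$ pick racks, so the sum over the pairs $(j,R)$ has expectation at most $\eps\,v(J)\le\eps\,\opt$. Put $c_0=(N+k)c_\eps$. By \eqref{e_racks} and Claim~\ref{c_budget},
\begin{align*}
\E\Phi&\le\frac z2+(u+\eps)(1+4\eps)(\Lambda+\Omega)+\eps\,\opt+c_0\spn(J)\\
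&\le\bigl(1.0001\,(0.5+0.6071\cdot1.0004\cdot1.636)+0.0001\bigr)\,\opt+c_0\spn(J)\\
&\le1.495\,\opt+c_0\spn(J).
\end{align*}

The numbers $\E Z_{jR}$ are constants that we can compute. After expanding the squares, $\Phi$ is a linear combination of polynomially many indicators, each of an event that prescribes the outcomes of some of the independent choices. So the conditional expectation of $\Phi$, given any subset of the choices, can be computed in polynomial time. Fixing the choices one at a time without increasing it, we reach an outcome with $\Phi\le\E\Phi$.
\end{proof}

\section{The $3/2$-Approximation Algorithm}
\label{s_alg}

For a positive integer $L$, let $J^+_L$ be the set of jobs $j$ such that $\ell_J(t)>L$ for all $t\in W_j$, and let $J^-_L=J\setminus J^+_L$. For the analysis, let $m$ be the profile of an optimum schedule of $J$, and let $U_L=\{t:m(t)>L\}$.

\begin{lemma}
\label{l_split}
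\begin{enumerate}
\item[(a)] $\spn(J^+_L)\le|U_L|$ and $\opt(J^+_L)\le\int_{U_L}m(t)\,dt$.
\item[(b)] $J^-_L$ has a schedule whose profile is at most $10L$ everywhere, and at most $m(t)$ at every $t\notin U_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e_lb}, the windows of $J^+_L$ lie in $U_L$. Deleting the other jobs from the optimum schedule and trimming gives (a).

For (b), keep the machines of the optimum schedule whose interval is not contained in $U_L$, with their jobs from $J^-_L$. Each of them contains a time with $m\le L$. By Claim~\ref{c_cross}, at most $2L$ of them contain any given time.

The remaining jobs of $J^-_L$ have their windows in $U_L$. Claim~\ref{c_cross} also shows that $J^-_L$ has load at most $2L$. Give each remaining huge job its own machine; this uses at most $4L$ machines at a time. Distribute the other remaining jobs among $4L$ sets, in order of arrival. When a job arrives, some set has load at most $1/2$, and we add the job to it. The set stays feasible, because the load of the jobs already in it can only decrease from then on. Trim these sets. All the new machines lie in $U_L$, and the profile is at most $2L+4L+4L$.
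\end{proof}

Here is the algorithm. Fix an integer $L_0\ge\max\{c_0,3\}$, and let $L_i=12000^iL_0$. For each $L\in\{L_0,\ldots,L_{2999}\}$, schedule $J^+_L$ by Theorem~\ref{t_many}, and schedule $J^-_L$ on separate machines by Theorem~\ref{t_few} with $K=10L$. Return the cheapest of these $3000$ schedules.

\begin{theorem}
\label{t_main}
This algorithm runs in polynomial time and returns a schedule of cost at most $\frac32\,\opt$.
\end{theorem}

\begin{proof}
All the values of $K$ are absolute constants, so the running time is polynomial. For $L\ge L_0$ we have $\varphi(10L)+c_0\le12L$. By Lemma~\ref{l_split} and Theorems~\ref{t_few} and~\ref{t_many}, the schedule for $L$ costs at most
\begin{equation}
\label{e_total}
\int_{t\notin U_L}\varphi(m(t))\,dt+1.495\int_{U_L}m(t)\,dt+12L\,|U_L|.
\end{equation}
Let $V=\int_{U_{L_0}}m(t)\,dt$. We have $\varphi(m)\le\frac32m$ for all $m$, and $\varphi(m)\le1.495\,m$ for $m>L_0$. So the first two terms of \eqref{e_total} add up to at most $\frac32(\opt-V)+1.495\,V$.

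The sets $U_{L_i}\setminus U_{L_{i+1}}$, for $0\le i<3000$, are disjoint subsets of $U_{L_0}$. Choose $i$ such that the integral of $m$ over this set is at most $V/3000$. On this set $12L_i\le12m$, and on $U_{L_{i+1}}$ we have $12L_i\le m/1000$. Therefore
\[
12L_i\,|U_{L_i}|\le\frac{12V}{3000}+\frac{V}{1000}=0.005\,V.
\]
For $L=L_i$, the bound \eqref{e_total} is at most $\frac32(\opt-V)+1.495\,V+0.005\,V=\frac32\,\opt$.
\end{proof}

By Theorem~\ref{t_hard}, this ratio is optimal unless $\mathrm{P}=\mathrm{NP}$.

\appendix

\section{Uniform heights with extra capacity}
\label{s_aug}

\begin{theorem}
\label{t_aug}
Fix $\eps=1/k$, where $k\ge5$ is an integer. For uniform heights, one can find in polynomial time a schedule on machines of capacity $1+\eps$ whose cost is at most $(1+6\eps)\,\opt$. Here $\opt$ is the optimum for capacity $1$.
\end{theorem}

\begin{proof}
Fix an integer $L_0\ge c_\eps$, let $L_i=(12k)^iL_0$, and try $L=L_i$ for $0\le i<12k$. Schedule $J^+_L$ by Lemma~\ref{l_ff}.

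For $J^-_L$, use Section~\ref{s_few} with $K=10L$, and with $\gamma$ small enough that $(2K+2)\gamma\le\eps$. In Claim~\ref{c_dp}, minimize the integral of the profile instead of the value. Stop after Claim~\ref{c_overload}, without removing any job.

By Lemma~\ref{l_split}, Claim~\ref{c_exists}, and \eqref{e_lb}, the total cost is at most $(1+4\eps)\,\opt+12L|U_L|$. As in the proof of Theorem~\ref{t_main}, some $i$ has $12L_i|U_{L_i}|\le12\,\opt/(12k)+\opt/k=2\eps\,\opt$.
\end{proof}

If $\eps<1/g$, then a machine of capacity $1+\eps$ still runs at most $g$ jobs at a time. So for fixed $g$ we recover the existence of an approximation scheme \cite{Chen26}.

\section{Lower bound $16/15$ for uniform heights}
\label{s_apx}

\begin{theorem}
\label{t_apx}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for Rigid Busy Time with uniform heights has ratio smaller than $16/15$.
\end{theorem}

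\begin{proof}
We reduce from $3$-Color Tomography, which is NP-hard \cite{DGM09}. The input is a grid with $\mu$ rows and $\nu$ columns, and nonnegative integers $r^c_i$ and $s^c_l$ for each row $i$, column $l$, and color $c\in\{1,2,3\}$. They satisfy $\sum_cr^c_i=\nu$, $\sum_cs^c_l=\mu$, and $\sum_ir^c_i=\sum_ls^c_l=:n_c$. The question is whether the cells can be colored so that row $i$ has $r^c_i$ cells of color $c$ and column $l$ has $s^c_l$ cells of color $c$.

Let $g=\mu\nu+1$ and let $T$ be a large integer. Put $t_l=\mu+T+l$ for $1\le l\le\nu$, and $H=t_\nu$. Create the following jobs, all of height $1/g$:
\begin{itemize}
\item for each cell $(i,l)$, one \emph{cell job} with window $[i,t_l)$;
\item for each color $c$ and row $i$, $r^c_i$ jobs with window $[-cT,i)$;
\item for each color $c$ and column $l$, $s^c_l$ jobs with window $[t_l,H+cT)$;
\item for each color $c$, $g-n_c\ge1$ \emph{long jobs} with window $[-cT,H+cT)$.
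\end{itemize}
The load at time $t$ equals the number of colors $c$ with $t\in[-cT,H+cT)$. The volume is therefore $v=15T+3(\mu+\nu)$. Given a valid coloring, put on one machine the jobs created for color $c$ and the jobs of the cells colored $c$. The three machines are full whenever they are busy, so $\opt=v$.

Conversely, consider a trimmed schedule of cost less than $v+T$. The load is always an integer, so by \eqref{e_lb} the profile equals the load on every segment of length at least $T$. On $[-3T,-2T)$ there is one machine. It holds the $g$ jobs that arrive at $-3T$, and they fill it until time $1$. On $[-2T,-T)$ there are two machines, so the second holds the $g$ jobs that arrive at $-2T$. In the same way, a third machine holds the jobs that arrive at $-T$. Let $M_c$ be the machine of the jobs that arrive at $-cT$.

By symmetry, the $g$ jobs with deadline $H+cT$ share a machine. It is $M_c$, because there is a long job of color $c$. Only three machines are busy on $[\mu,t_1)$, and these are $M_1,M_2,M_3$, so they also hold all the cell jobs. The load is $3$ throughout $[-T,H+T)$, and hence each $M_c$ is full throughout this interval. It follows that $M_c$ receives exactly $r^c_i$ cell jobs at time $i$, and loses exactly $s^c_l$ cell jobs at time $t_l$. Coloring each cell by the machine of its job gives a valid coloring.

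So it is NP-hard to distinguish $\opt=v$ from $\opt\ge v+T$. The ratio $(v+T)/v$ tends to $16/15$ as $T/(\mu+\nu)$ grows.
\end{proof}

\end{document}
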